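\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bs}{\mathbf}

\title[Counting generalized numerical semigroups]{A short proof of Li's lower bound on the number of generalized numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $n_{g,d}$ for the number of submonoids of $\NN_0^d$ that omit exactly $g$ points, and $\rr_k$ for the positive solution of $x^k=(x+1)^{k-1}$. Li proved that
\[n_{g,d}>C_d^{g^{(d-1)/d}}\rr_{2^d}^g\]
with $C_d>0$. We obtain this inequality from a single injection, with no asymptotic analysis. The proof covers all $g,d\geq1$ at once and gives an explicit $C_d$. We also give a short proof of Li's result that the bound is sharp in depth $2$.
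\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized numerical semigroup} (or \emph{GNS}) of dimension $d$ is an additive submonoid $\Lambda$ of $\NN_0^d$ with finite complement, where $\NN_0=\{0,1,2,\dots\}$. The points of the complement are its \emph{gaps}, and their number is its \emph{genus}. We write $n_{g,d}$ for the number of GNSs of genus $g$ and dimension $d$. When $d=1$ these are the usual numerical semigroups, and the least nonzero element of $\Lambda$ is called its \emph{multiplicity}.

The growth of $n_{g,1}$ is well understood. Bras-Amor\'os~\cite{bras} conjectured that it resembles that of the Fibonacci numbers $F_g$, and Zhai~\cite{zhai} proved that $n_{g,1}/F_g$ has a finite positive limit. A lower bound of the right order is much easier. If we delete from $\NN_0$ the integers $1,\dots,m-1$ and any subset of $\{m+1,\dots,2m-1\}$, what remains is a numerical semigroup of multiplicity $m$. Zhao~\cite[\S2]{zhao} showed that, as $m$ varies, exactly $F_{g+1}$ of these have genus $g$.

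For $d\geq 2$, the enumeration was begun by Failla, Peterson, and Utano~\cite{fpu}, whose lower bound still has the golden ratio as its base. Cisto, Delgado, and Garc\'ia-S\'anchez~\cite{cdg} computed many small values. Li then raised the base in every dimension $d\geq2$. The purpose of this paper is to give a simpler proof of Li's theorem, which we state with the constant that our proof supplies.

\begin{theorem}[{Li~\cite[Thm.~1.1]{li}}]
\label{thm:main}
Write $\rr_k$ for the positive solution of $x^k=(x+1)^{k-1}$. For all $g,d\geq1$, we have
\[n_{g,d}>C_d^{g^{(d-1)/d}}\,\rr_{2^d}^g,\qquad\text{where}\quad C_d:=\rr_{2^d}^{-(4d^2+2^d)}.\]
\end{theorem}

Li's proof\footnote{Statement numbers and descriptions of proofs in~\cite{li} refer to the arXiv version.} deletes all nonzero points with coordinate sum less than $k$, together with some points with coordinate sum strictly between $k$ and $2k$. The number of ways to do this is a binomial coefficient, and the work lies in comparing it with the largest term of
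\begin{equation}
\label{eq:sum}
a_n:=\sum_{s=0}^n\binom{(2^d-1)s}{n-s}
\end{equation}
for $n=g+1$. The largest term is located asymptotically by means of an auxiliary rational function, $k$ is tuned to that location, and two products of ratios of binomial coefficients are estimated~\cite[4.6--4.12]{li}.

We avoid this comparison by realizing \emph{every} term of~\eqref{eq:sum} exactly. List the points of $\NN_0^d$ by coordinate sum, and delete a fixed initial segment of $O(g^{(d-1)/d})$ nonzero points. This deletion pays for all boundary effects in advance. If the next $s$ points are also deleted and the following one is kept, then the $(2^d-1)s$ points after that may be deleted or kept at will. It follows that $n_{g,d}\geq a_n$ for some $n=g-O(g^{(d-1)/d})$, and induction bounds $a_n$ from below.

Several ingredients come from earlier work. Summing over the multiplicity is Zhao's argument above, and defining the multiplicity of a GNS through a total order is due to Failla, Peterson, and Utano. The use of coordinate sums to guarantee closure, the sum~\eqref{eq:sum}, and its recurrence all appear in~\cite[\S4]{li}. Our contribution is the fixed initial deletion and the injection that it makes possible.

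Li also defined the depth of a GNS (see Definition~\ref{def:depth}) and showed that Theorem~\ref{thm:main} is sharp for the number $n_{g,d,2}$ of GNSs with genus $g$, dimension $d$, and depth $2$. We recover this as well.

\begin{theorem}[{Li~\cite[Thm.~4.1]{li}}]
\label{thm:depth}
For fixed $d$ and $g\to\infty$, we have $n_{g,d,2}=\rr_{2^d}^{\,g+O(g^{(d-1)/d})}$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelims} sets up notation and estimates $a_n$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:lower}, using no outside results, and Theorem~\ref{thm:depth} in Section~\ref{sec:depth}. Section~\ref{sec:future} closes with a question.

\section{Preliminaries}
\label{sec:prelims}

In this section, we order the points of $\NN_0^d$ and relate the sums $a_n$ to the constants $\rr_k$. Throughout, we fix $d\geq1$ and abbreviate $D:=2^d$ and $\rr:=\rr_D$.

\subsection{Points in $\NN_0^d$}

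The \emph{degree} of a point $\bs{x}=(x_1,\dots,x_d)$ is $|\bs{x}|:=x_1+\dots+x_d$. List the points of $\NN_0^d$ as
\[\bs{z}_0=\bs{0},\ \bs{z}_1,\ \bs{z}_2,\ \dots\]
in order of nondecreasing degree, breaking ties arbitrarily. The number of points of degree less than $k$ is
\[N(k):=\binom{k+d-1}{d}=\frac{k(k+1)\cdots(k+d-1)}{d!},\]
so $|\bs{z}_i|<k$ if and only if $i<N(k)$.

\subsection{The constants $\rr_k$}

For $x>0$, the equation defining $\rr_k$ reads $x=(1+1/x)^{k-1}$. The left side increases from $0$ to $\infty$ and the right side is positive and nonincreasing, so there is exactly one solution. In particular,
\begin{equation}
\label{eq:root}
\rr=(1+1/\rr)^{D-1}>1.
\end{equation}

\begin{definition}
A \emph{pattern} is a pair $(s,A)$ with $s\in\NN_0$ and $A\subseteq\{1,\dots,(D-1)s\}$. Its \emph{weight} is $s+\#A$.
\end{definition}

The sum $a_n$ in~\eqref{eq:sum} is the number of patterns of weight $n$. Accordingly, we put $a_n=0$ for $n<0$.

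\begin{example}
For $d=1$, we have $a_n=F_{n+1}$. For $d=2$, the sequence $a_0,a_1,\dots$ begins $1,1,4,10,26,69$.
\end{example}

\begin{lemma}
\label{lem:count}
For all $n\geq0$, we have $\rr^{n-D}\leq a_n\leq\rr^n$.
\end{lemma}

\begin{proof}
A pattern of weight $n\geq1$ has $s\geq1$. Suppose that $A$ contains $j$ of the last $D-1$ elements of $\{1,\dots,(D-1)s\}$. Removing them and lowering $s$ by one leaves an arbitrary pattern of weight $n-1-j$. Hence
\[a_n=\sum_{j=0}^{D-1}\binom{D-1}{j}a_{n-1-j}\qquad(n\geq1).\]
By~\eqref{eq:root} and the binomial theorem, the sequence $\rr^n$ satisfies the same recurrence. The lower bound holds for $0\leq n<D$ because $(n,\varnothing)$ is a pattern, and the upper bound holds for $n\leq0$. Both now follow by induction.
\end{proof}

\section{Bounds on $n_{g,d}$}
\label{sec:bounds}

\subsection{Lower bound}
\label{sec:lower}

In this subsection, we prove Theorem~\ref{thm:main} by turning patterns into GNSs. We need one geometric fact: doubling the degree multiplies the position in our list by nearly $D$.

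\begin{lemma}
\label{lem:double}
If $m\geq1$ and $0\leq i\leq D\left(m-d^2m^{(d-1)/d}\right)$, then $|\bs{z}_i|<2|\bs{z}_m|$.
\end{lemma}

\begin{proof}
Let $k:=|\bs{z}_m|\geq1$, so that $m<N(k+1)\leq(k+d)^d$. By Bernoulli's inequality,
\[\frac{N(2k)}{m}>\frac{N(2k)}{N(k+1)}\geq\left(\frac{2k}{k+d}\right)^d\geq D\left(1-\frac{d^2}{k+d}\right)\geq D\left(1-\frac{d^2}{m^{1/d}}\right)\geq\frac{i}{m}.\]
Thus $i<N(2k)$, which means that $|\bs{z}_i|<2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[t:=\left\lceil 2d^2(g+1)^{(d-1)/d}\right\rceil\qquad\text{and}\qquad n:=g+1-t.\]
Given a pattern $(s,A)$ of weight $n$, let $m:=s+t$, so that $1\leq m\leq g+1$, and define
\[\Lambda(s,A):=\NN_0^d\setminus\bigl(\{\bs{z}_1,\dots,\bs{z}_{m-1}\}\cup\{\bs{z}_{m+j}:j\in A\}\bigr).\]
This set contains $\bs{0}$ and omits exactly $m-1+\#A=t-1+n=g$ points. Since $D\geq 2$, each omitted point $\bs{z}_i$ satisfies
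\[i\leq m+(D-1)s=Dm-(D-1)t\leq D(m-t/2)\leq D\left(m-d^2m^{(d-1)/d}\right),\]
so it has degree less than $2|\bs{z}_m|$ by Lemma~\ref{lem:double}. Every nonzero element of $\Lambda(s,A)$ has degree at least $|\bs{z}_m|$, so a sum of two of them is never omitted. Hence $\Lambda(s,A)$ is a GNS of genus $g$.

The first nonzero element of $\Lambda(s,A)$ in our list is $\bs{z}_m$. The semigroup therefore determines $m$, and with it $s$ and $A$. Thus $n_{g,d}\geq a_n$, and Lemma~\ref{lem:count} gives
\[n_{g,d}\geq\rr^{n-D}=\rr^{\,g-(t-1)-D}\]
when $n\geq0$. This bound also holds when $n<0$, since its right side is then less than $1$ and $\NN_0^d\setminus\{\bs{z}_1,\dots,\bs{z}_g\}$ is a GNS. Finally, for $g\geq1$ we have
\[(t-1)+D<2d^2(g+1)^{(d-1)/d}+D\leq(4d^2+2^d)\,g^{(d-1)/d},\]
and the theorem follows.
\end{proof}

\subsection{Sharpness in depth $2$}
\label{sec:depth}

In this subsection, we prove Theorem~\ref{thm:depth}. We write $\bs{x}\geq\bs{y}$ if $x_i\geq y_i$ for every $i$.

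\begin{definition}[{Li~\cite[\S3.1]{li}}]
\label{def:depth}
The \emph{depth} of a GNS $\Lambda$ is the least $q$ such that $\bs{x}\in\Lambda$ whenever $\bs{x}\geq\bs{y}_1+\dots+\bs{y}_q$ for some nonzero $\bs{y}_1,\dots,\bs{y}_q\in\Lambda$.
\end{definition}

Li takes the $\bs{y}_i$ to be minimal among the nonzero elements of $\Lambda$, which gives the same condition.

A \emph{lower set} is a subset of $\NN_0^d$ that is closed downward under $\geq$. The lower sets of size $s$ are the Young diagrams of the $(d-1)$-dimensional partitions of $s$. Like Li, we use the following estimate for their number, which is trivial for $d=1$.

\begin{theorem}[Bhatia--Prasad--Arora~\cite{bpa}]
\label{thm:bpa}
There is a constant $K_d>0$ such that, for every $s\geq1$, the number of lower sets of size $s$ in $\NN_0^d$ is at most $\exp\left(K_d\,s^{(d-1)/d}\right)$.
\end{theorem}

The upper bound below follows the plan of~\cite[Cor.~4.5]{li}. That proof relies on~\cite[Lem.~4.4]{li}, which averages over all ways of rounding half of a point and applies the Loomis--Whitney inequality. For our purpose it is enough to round down.

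\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Put $P:=\exp\left(K_d(g+1)^{(d-1)/d}\right)$. For a GNS $\Lambda$ of genus $g$, let $H$ consist of $\bs{0}$ and the gaps of $\Lambda$, so that $\#H=g+1$.

\medskip
\noindent\emph{Lower bound.} A point that is at least the sum of two nonzero elements of $\Lambda(s,A)$ has degree at least $2|\bs{z}_m|$, so it is not a gap. Hence each $\Lambda(s,A)$ has depth at most $2$. If a GNS has depth at most $1$, then $H$ is a lower set, so there are at most $P$ such GNSs. For large $g$, Lemma~\ref{lem:count} therefore gives
\[n_{g,d,2}\geq a_{g+1-t}-P\geq\rr^{\,g-O(g^{(d-1)/d})}.\]

\noindent\emph{Upper bound.} Suppose that $\Lambda$ has depth $2$. Let $R$ be the set of points $\bs{x}$ for which there is no nonzero $\bs{y}\in\Lambda$ with $\bs{x}\geq\bs{y}$. This is a lower set with $\bs{0}\in R\subseteq H$; call its size $s$. The set
\[R':=\{\bs{x}\in\NN_0^d:\lfloor\bs{x}/2\rfloor\in R\},\]
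where the floor is taken in each coordinate, has size $Ds$. If $\bs{x}\notin R'$, then $\lfloor\bs{x}/2\rfloor\geq\bs{y}$ for some nonzero $\bs{y}\in\Lambda$, so $\bs{x}\geq\bs{y}+\bs{y}$ and $\bs{x}\notin H$. Thus $R\subseteq H\subseteq R'$. Choosing first $R$ and then $H\setminus R\subseteq R'\setminus R$, we obtain from Theorem~\ref{thm:bpa} and Lemma~\ref{lem:count} that
\[n_{g,d,2}\leq P\sum_{s=1}^{g+1}\binom{(D-1)s}{g+1-s}=P\,a_{g+1}\leq P\,\rr^{g+1}.\qedhere\]
\end{proof}

\section{Future directions}
\label{sec:future}

Li~\cite[\S6]{li} asks whether $n_{g,d}^{1/g}$ is bounded and, if so, whether $\rr_{2^d}$ is the true growth rate. Our argument does not settle either question. Within our construction, the entire loss relative to $\rr_{2^d}^g$ comes, up to a constant factor, from the $t-1$ points deleted at the outset. We have not optimized $t$, and it would be interesting to know whether other GNSs make up for this loss.

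\begin{question}
For which $d\geq2$ is $n_{g,d}/\rr_{2^d}^g$ bounded away from zero?
\end{question}

\end{document}
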